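# A short proof of the Bartoli–Giannoni–Marino theorem on maximum $h$-scattered subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoli, Giannoni and Marino constructed a family of maximum $h$-scattered $\mathbb F_q$-subspaces of $\mathbb F_{q^n}^{m(h+1)}$. We give a short, self-contained proof of their theorem. It rests on one induction, whose step subtracts from a linear relation the Frobenius image of another. The proof applies to a larger family which, unlike the original one, is nonempty for every choice of the parameters.

## 1. The theorem and earlier work

Let $q$ be a prime power and $F=\mathbb F_{q^n}$. Powers of vectors are taken coordinatewise.

For $1\le h<r$, an $\mathbb F_q$-subspace $U\subseteq F^r$ is **$h$-scattered** if it spans $F^r$ over $F$ and meets every $h$-dimensional $F$-subspace in $\mathbb F_q$-dimension at most $h$. A set of $h+1$ vectors lies in such a subspace exactly when it is $F$-dependent. So the second condition says:

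$$\text{any $h+1$ vectors of $U$ that are independent over $\mathbb F_q$ are independent over $F$.}\tag{1}$$

An $h$-scattered subspace of the largest possible dimension is called **maximum**.

Fix $m\ge2$ and $\alpha_1,\dots,\alpha_m\in F^*$. Let $M$ be the $m\times m$ matrix given by

$$(My)_i=\alpha_{i+1}y_{i+1}\qquad(y\in F^m,\ \text{indices modulo } m).\tag{2}$$

For $x\in F^m$ put

$$\varphi(x)=\bigl(x,\ x^q,\ \dots,\ x^{q^{h-1}},\ x^{q^h}+Mx^{q^{h+1}}\bigr),\qquad V=\varphi(F^m)\subseteq F^{m(h+1)}.\tag{3}$$

The map $\varphi$ is $\mathbb F_q$-linear and injective, so $\dim_{\mathbb F_q}V=mn$. Finally, put

$$K=\alpha_2\,\alpha_3^{q}\cdots\alpha_m^{q^{m-2}}\alpha_1^{q^{m-1}},\qquad N=1+q+\dots+q^{m-1}.$$

**Theorem 1** (Bartoli, Giannoni, Marino). *Let $1\le h\le n-2$. If $K$ is not an $N$-th power in $F$, then $V$ is a maximum $h$-scattered subspace of $F^{m(h+1)}$.*

This is the main result of [2] (Theorem 2.1). There $V$ is called $V_{\mathbf A,h}$, and it is assumed that $m\ge3$ and $h\ge2$.

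**Earlier work.** Csajbók, Marino, Polverino and Zullo [4] introduced $h$-scattered subspaces. For $n\ge h+1$ they proved the bound $\dim_{\mathbb F_q}U\le rn/(h+1)$, and attained it by direct sums when $h+1$ divides $r$. The case $h=1$ of the family above is treated in [3].

For $h\ge2$, the only proof of Theorem 1 that I know is the one in [2]. (Comparisons and numbering refer to its arXiv version.) Giannoni and Neri [5] recently proved by a probabilistic argument that the bound is attained for all sufficiently large $r$ with $(h+1)\mid rn$. Their argument does not address this explicit family.

The proof in [2] describes an $h$-dimensional subspace by $m(h+1)-h$ equations, puts them in block echelon form, and distinguishes cases according to the block sizes. In one case it adjoins Frobenius conjugates of the equations and bounds the number of solutions through the rank of a linear system in $mn$ new unknowns. In the other it reduces to one variable and compares $m$ linearized polynomials.

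**What is new.** We verify (1) directly, using Lemma 2 below. This one lemma replaces the echelon form, the case distinction, the auxiliary linear system and the comparison of polynomials. Section 2 is the whole proof of Theorem 1, and it relies on no cited result.

Section 3 is not needed for Theorem 1. It extends the theorem to other matrices $M$, including for parameters where no suitable $\alpha_i$ exist. It also gives a short proof of the result that distinguishes $V$ from the direct sums of [4].

**Borrowed ideas.** Normalising a coefficient and subtracting a conjugate relation is Artin's device from Galois theory [1]. For $m=1$, the nonvanishing assertion of Lemma 2 is Moore's determinant theorem [6]. The reformulation (1) is standard; see [5, Lemma 2.1]. For $h=1$, the proof in [3] also starts from a linear relation. The product computation in Step 1 is taken from [2].

## 2. The proof

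**Lemma 2.** *Let $h\ge0$, let $v_0,\dots,v_h\in F^m$ be independent over $\mathbb F_q$, and let $c_0,\dots,c_h\in F$ be not all zero. Put*

$$s_j=\sum_{i=0}^h c_i\,v_i^{q^j}\in F^m\qquad(j\ge0).$$

*If $s_j=0$ for all $j<h$, then $s_h\ne0$ and $s_{h+1}$ is a scalar multiple of $s_h^q$.*

*Proof.* We use induction on $h$. For $h=0$ we have $s_0=c_0v_0\ne0$ and $s_1=c_0^{1-q}s_0^q$.

Let $h\ge1$. Reordering the terms and multiplying all $c_i$ by a nonzero scalar affect neither the hypothesis nor the conclusion, so assume $c_h=1$. Then

$$t_j:=s_{j+1}-s_j^q=\sum_{i=0}^{h-1}(c_i-c_i^q)\,(v_i^q)^{q^j}.$$

The vectors $v_i^q$ are independent over $\mathbb F_q$. The coefficients $c_i-c_i^q$ are not all zero, since otherwise $s_0=0$ would be a nontrivial $\mathbb F_q$-relation among the $v_i$. Also $t_j=0$ for $j<h-1$.

By induction, $t_{h-1}=s_h$ is nonzero, and $t_h=s_{h+1}-s_h^q$ is a multiple of $t_{h-1}^q=s_h^q$. Hence so is $s_{h+1}$. ∎

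*Proof of Theorem 1.*

**Step 1: the hypothesis on $K$.** We claim that

$$y\ne\mu My^q\qquad\text{for all }\mu\in F\text{ and all nonzero }y\in F^m.\tag{$*$}$$

Suppose that $y\ne0$ and $y_i=\mu\alpha_{i+1}y_{i+1}^q$ for $i=1,\dots,m$. If one coordinate of $y$ vanished, all would, so none does. Raise the $i$-th equation to the power $q^{i-1}$, multiply the $m$ equations, and cancel $y_2^qy_3^{q^2}\cdots y_m^{q^{m-1}}$. This gives $y_1=\mu^NKy_1^{q^m}$. Hence $K=(\mu y_1^{q-1})^{-N}$ is an $N$-th power, a contradiction.

**Step 2: $V$ satisfies (1).** Suppose that $\sum_{i=0}^h c_i\varphi(v_i)=0$, with the $v_i$ independent over $\mathbb F_q$ and the $c_i\in F$ not all zero. In the notation of Lemma 2, this says

$$s_0=\dots=s_{h-1}=0,\qquad s_h+Ms_{h+1}=0.$$

By the lemma, $s_h\ne0$ and $s_{h+1}=\lambda s_h^q$ for some $\lambda\in F$. Then $s_h=-\lambda Ms_h^q$, contradicting $(*)$.

**Step 3: $V$ spans.** A linear form vanishing on $V$ is given by row vectors $a_0,\dots,a_h\in F^m$ such that

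$$a_0x+a_1x^q+\dots+a_hx^{q^h}+a_hMx^{q^{h+1}}=0\qquad\text{for all }x\in F^m.$$

On each coordinate axis, the left side is a polynomial in one variable, of degree at most $q^{h+1}<q^n$, that vanishes on $F$. Its coefficients are therefore zero, so $a_0=\dots=a_h=0$.

Thus $V$ is $h$-scattered. With $r=m(h+1)$, its dimension $mn$ equals the upper bound $rn/(h+1)$, so $V$ is maximum. ∎

For completeness, here is a proof of that upper bound, which is due to [4, Theorem 2.3]. It is a form of the Singleton argument; compare [5, Section 2].

Let $U\subseteq F^r$ be $h$-scattered, with $h+1\le n$. Since $\dim_{\mathbb F_q}U\ge r\ge h+1$, property (1) also holds for fewer than $h+1$ vectors. Choose $b_0,\dots,b_h\in F$ independent over $\mathbb F_q$, and consider the $\mathbb F_q$-linear map

$$U^{h+1}\to F^r,\qquad(u_0,\dots,u_h)\mapsto\sum_i b_iu_i.$$

Suppose $\sum_i b_iu_i=0$. Write $u_i=\sum_\ell a_{i\ell}w_\ell$ with $a_{i\ell}\in\mathbb F_q$, where $(w_\ell)$ is a basis of the $\mathbb F_q$-span of the $u_i$. The $w_\ell$ are independent over $F$ by (1), so $\sum_i b_ia_{i\ell}=0$ for each $\ell$. Hence all $a_{i\ell}$ vanish. The map is injective, and therefore $(h+1)\dim_{\mathbb F_q}U\le rn$.

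## 3. Complements

The special shape (2) of $M$ was used only to obtain $(*)$. From now on, $M$ is any $m\times m$ matrix over $F$, and $V$ is defined by (3).

**Theorem 3.** *Let $1\le h\le n-2$, and suppose that $M$ satisfies $(*)$.*

*(a) The subspace $V$ is maximum $h$-scattered.*

*(b) If $h\ge2$ and $M$ is invertible, then $V$ meets every $(h+1)$-dimensional $F$-subspace in $\mathbb F_q$-dimension at most $h+2$.*

Taking $M=0$ in (a) recovers the direct sums of [4]. For the matrices (2), part (b) is [2, Theorem 3.5]. It is proved there by a case analysis running through Theorems 3.3–3.5, which uses Bézout's theorem.

*Proof.* Part (a) is Steps 2 and 3 above.

For (b), suppose that $v_0,\dots,v_{h+2}\in F^m$ are independent over $\mathbb F_q$ and that the $\varphi(v_i)$ lie in an $(h+1)$-dimensional $F$-subspace. All dimensions in this proof are over $F$. For $c\in F^{h+3}$ put $s_j(c)=\sum_i c_iv_i^{q^j}$, and define

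$$Z_j=\{c: s_\ell(c)=0\text{ for }0\le \ell<j\},\qquad e_j=\dim Z_j/Z_{j+1}.$$

The space of relations among the $\varphi(v_i)$ is

$$R=\{c\in Z_h: s_h(c)+Ms_{h+1}(c)=0\}.$$

By assumption $\dim R\ge2$. Since $M$ is invertible, $R\cap Z_{h+1}=Z_{h+2}$.

We have $Z_0=F^{h+3}$. Lemma 2, with $h+2$ in place of $h$, gives $Z_{h+3}=0$. The identity $s_\ell(c^{1/q})^q=s_{\ell+1}(c)$ shows that $c\mapsto c^{1/q}$ induces an additive injection $Z_{j+1}/Z_{j+2}\to Z_j/Z_{j+1}$. Comparing cardinalities gives $e_{j+1}\le e_j$. Thus

$$e_0\ge e_1\ge\dots\ge e_{h+2},\qquad e_0+\dots+e_{h+2}=h+3.\tag{4}$$

Since $2(h+1)>h+3$, it follows that $e_h\le1$. So $Z_{h+2}=R\cap Z_{h+1}$ has codimension at most $1$ in $R$, and is therefore nonzero. This means $e_{h+2}\ge1$, and (4) forces $e_0=\dots=e_{h+2}=1$.

Now $e_0$ is the rank of $s_0$, so all the $v_i$ are multiples of one vector $w$. Hence $s_j(c)\in Fw^{q^j}$ for all $j$ and $c$. Since $\dim(R\cap Z_{h+1})=e_{h+2}=1<\dim R$, some $c\in R$ has $y:=s_h(c)\ne0$. Then $s_{h+1}(c)=\lambda y^q$ for some $\lambda\in F$. So $y=-\lambda My^q$, contradicting $(*)$. ∎

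The hypothesis of Theorem 1 cannot be met when $\gcd(N,q^n-1)=1$, because then every element of $F$ is an $N$-th power. This happens, for example, when $q=2$ and $\gcd(m,n)=1$. Allowing other matrices removes this restriction.

**Corollary 4.** *For every prime power $q$, every $m\ge2$ and all $2\le h\le n-3$, there is a maximum $h$-scattered subspace of $F^{m(h+1)}$ of the form (3) that is not a direct sum of maximum $h$-scattered subspaces of $(h+1)$-dimensional $F$-spaces.*

*Proof.* The map $z\mapsto z^N-z$ on $F$ sends both $0$ and $1$ to $0$. It therefore omits some value $\beta\ne0$. Define an invertible matrix $M$ by

$$My=\bigl(\beta^{-1}(y_m-y_1),\ y_1,\ \dots,\ y_{m-1}\bigr).$$

Suppose that $y=\mu My^q$ with $y\ne0$. Then $y_{i+1}=\mu y_i^q$ for $i<m$, so $y_1\ne0$. After rescaling $y$ and changing $\mu$ accordingly, we may assume $y_1=1$. Then $\mu y_m^q=\mu^N$, and the first coordinate of the equation gives $\beta=\mu^N-\mu$, a contradiction.

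So $(*)$ holds, and Theorem 3 applies. A summand in a direct sum of the stated kind would have $\mathbb F_q$-dimension $n\ge h+3$ and lie in an $(h+1)$-dimensional $F$-subspace. Theorem 3(b) excludes this. ∎

## References

1. E. Artin, *Galois Theory*, 2nd ed., Notre Dame Mathematical Lectures 2, 1944.
2. D. Bartoli, A. Giannoni, G. Marino, *A new infinite family of maximum $h$-scattered $\mathbb F_q$-subspaces of $V(m(h+1),q^n)$ and associated MRD codes*, arXiv:2405.09123 (2024).
3. D. Bartoli, A. Giannoni, G. Marino, *New scattered subspaces in higher dimensions*, Ann. Mat. Pura Appl. 204 (2025), 815–834; arXiv:2402.15223.
4. B. Csajbók, G. Marino, O. Polverino, F. Zullo, *Generalising the scattered property of subspaces*, Combinatorica 41 (2021), 237–262; arXiv:1906.10590.
5. A. Giannoni, A. Neri, *A probabilistic construction of maximum $h$-scattered subspaces*, arXiv:2610.32737 (2026).
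6. E. H. Moore, *A two-fold generalization of Fermat's theorem*, Bull. Amer. Math. Soc. 2 (1896), 189–199.
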